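\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Lorentz Spaces in the Endpoint Uniform Sobolev Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of Lorentz spaces for which the uniform Sobolev inequalities of Kenig-Ruiz-Sogge \cite{KRS} and Jeong-Kwon-Lee \cite{JKL} hold at the endpoints of their ranges. The result covers every dimension $n\ge3$, every signature, and arbitrary complex lower order terms. It settles the three-dimensional case left open by Ren-Xi-Zhang \cite{RXZ}, and in all other cases it strictly improves the known restricted weak type inequalities. We also find the optimal Lorentz spaces for the Stein-Tomas operator at the two critical vertices of its pentagon. The proofs absorb the first order terms into a one-dimensional maximal function and use an $\ell^p$ refinement of Bourgain's summation argument.
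\end{abstract}

\maketitle

\section{Introduction}

Let $Q(\xi)=\pm\xi_1^2\pm\dots\pm\xi_n^2$, $n\ge3$, and let $D=-i\nabla$. The operators studied here are
\[P(D)=Q(D)+\sum_{j=1}^na_jD_j+b,\qquad a_1,\dots,a_n,b\in\mathbb C.\]
They are elliptic when all the signs in $Q$ agree, and non-elliptic when they do not. We ask for which exponents the uniform Sobolev inequality
\begin{equation}\label{U}
\|u\|_{L^{q,s}(\R^n)}\le C\|P(D)u\|_{L^{p,r}(\R^n)},\qquad u\in\mathcal S(\R^n),
\end{equation}
holds with $C$ independent of $a_1,\dots,a_n,b$. Such inequalities contain the Carleman estimates with linear weights that are used in unique continuation. Throughout, $1\le r,s\le\infty$, and it is understood that $r=1$ if $p=1$ and that $s=\infty$ if $q=\infty$.

The answer for Lebesgue spaces is known. For elliptic operators, Kenig-Ruiz-Sogge \cite{KRS} proved that the admissible points $(1/p,1/q)$ form the open segment with endpoints
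\[\alpha=\Big(\frac{n+1}{2n},\frac{n-3}{2n}\Big),\qquad \alpha'=\Big(\frac{n+3}{2n},\frac{n-1}{2n}\Big).\]
For non-elliptic operators, Jeong-Kwon-Lee \cite{JKL} proved that they form the open segment with endpoints
\[\gamma=\Big(\frac{n}{2(n-1)},\frac{(n-2)^2}{2n(n-1)}\Big),\qquad
\gamma'=\Big(\frac{n^2+2n-4}{2n(n-1)},\frac{n-2}{2(n-1)}\Big).\]
Both segments lie on the line $\frac1p-\frac1q=\frac2n$, and on them real interpolation gives \eqref{U} for $r\le s$.

At the endpoints, the weakest case $(r,s)=(1,\infty)$ of \eqref{U} was proved at $\gamma,\gamma'$ in \cite{JKL}, and at $\alpha,\alpha'$ by Ren-Xi-Zhang \cite{RXZ} when $n\ge4$. For $n=3$ the latter authors treated $\Delta+b$ and left open the case of first order terms. Later, Kwon-Lee \cite{KL} obtained the weak type bound $(r,s)=(p,\infty)$ at $\alpha'$ for $\Delta+b$ and $n\ge4$. We determine all admissible $(r,s)$ at the four endpoints.

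\begin{theorem}\label{T1}
Let $n\ge3$ and let $Q$ be elliptic. The uniform inequality \eqref{U} holds at $\alpha$ if and only if $r=1$, and at $\alpha'$ if and only if $s=\infty$. Thus, with $C$ depending only on $n$, we have for $n\ge4$
\[\|u\|_{L^{\frac{2n}{n-3},1}}\le C\|P(D)u\|_{L^{\frac{2n}{n+1},1}},\qquad
\|u\|_{L^{\frac{2n}{n-1},\infty}}\le C\|P(D)u\|_{L^{\frac{2n}{n+3},\infty}},\]
and for $n=3$
\[\|u\|_{L^\infty}\le C\|P(D)u\|_{L^{3/2,1}},\qquad \|u\|_{L^{3,\infty}}\le C\|P(D)u\|_{L^1}.\]
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge3$ and let $Q$ be non-elliptic. The uniform inequality \eqref{U} holds at $\gamma$ if and only if $r=1$ and $s\ge p$. It holds at $\gamma'$ if and only if $s=\infty$ and $r\le q$.
\end{theorem}

We make three comments. First, since $p<q$, Theorem \ref{T2} contains an $L^{p,1}\to L^q$ bound at $\gamma$ and a weak type $(p,q)$ bound at $\gamma'$. As far as we know, these are new even for the wave operator without lower order terms. Second, the main point of Theorem \ref{T1} is the uniformity in the first order terms. In \cite{KRS,RXZ} these terms are handled by summing Littlewood-Paley pieces in $\ell^2$. That step needs $q<\infty$ and $r\le2\le s$, so it gives none of the four displayed inequalities. Third, our method also sharpens the restricted weak type estimates of Guti\'errez \cite{Gu1,Gu2} for the Stein-Tomas operator and the Helmholtz resolvent; see Theorem \ref{T3}.

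The proofs have two main steps. We write $P(D)^{-1}$ as an integral of the group $e^{i\sigma Q(D)}$. The imaginary part of the symbol then acts as a Poisson integral along a line, which a maximal function controls. We then sum the dyadic pieces in $\sigma$. Bourgain's argument \cite{Bo}, used for this purpose in \cite{BS,JKL,RXZ}, takes account only of the operator norms of the pieces. We show that their normalized contributions on a fixed set are summable in $\ell^p$, and this yields the target space $L^{q,p}$.

Several tools are borrowed. Passing between resolvents and propagators is classical; see for instance \cite{KY}. Our dyadic pieces are of the kind used in \cite{JKL}, as are the null coordinates. The $\ell^p$ summability rests on a form of Jawerth's embedding \cite{Ja}. Sums of Knapp examples at different scales were used to test Lorentz exponents by Bak-Seeger \cite{BS}.

Section 2 develops the two steps and proves Theorem \ref{T1}. Section 3 treats the Stein-Tomas operator and contains the construction used for sharpness. Section 4 proves Theorem \ref{T2}.

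We write $\|\cdot\|_{p,r}$ for the $L^{p,r}$ norm and put $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The transpose of a Fourier multiplier operator is its conjugate by the reflection $x\mapsto-x$. Hence an $L^{p,r}\to L^{q,s}$ bound on Schwartz functions implies an $L^{q',s'}\to L^{p',r'}$ bound on Schwartz functions. This is what ``duality'' means below.

\section{Proof of Theorem 1}

Multiplying $u$ by a character $e^{ix\cdot\xi_0}$ removes the real parts of the $a_j$. So in both theorems we may assume that
\begin{equation}\label{normal}
P(\xi)=Q(\xi)-\rho+i\ell(\xi),\qquad \ell(\xi)=v\cdot\xi+v_0,
\end{equation}
with $\rho,v_0\in\R$ and $v\in\R^n$. Given a smooth function $\psi$ supported in $[1/2,2]$, put $\Psi(t)=\int\psi(\sigma)e^{i\sigma t}d\sigma$ and
\[S_m=\int\psi(2^{-m}\sigma)e^{i\sigma(Q(D)-\rho)}\,d\sigma=2^m\Psi\big(2^m(Q(D)-\rho)\big),\qquad m\in\Z.\]
We also fix a smooth $\varphi\ge0$, supported in $[1/2,2]$, with $\sum_m\varphi(2^{-m}\sigma)=1$ for $\sigma>0$. The first lemma eliminates $\ell$, at the price of letting each $S_m$ act on its own function.

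\begin{lemma}\label{Lred}
Let $Q$ be a real quadratic form, $\rho\in\R$, $1<p<\infty$ and $1<q\le\infty$. Suppose that, for some $B$ and $L$,
\begin{equation}\label{M}
\Big\|\sum_mS_mf_m\Big\|_{q,s}\le B\|\psi\|_{C^L}\Big\|\sup_m|f_m|\Big\|_{p,1}
\end{equation}
for all $\psi$ as above and all finite families $f_m\in L^2$. Then every $P$ of the form \eqref{normal} satisfies
\[\|u\|_{q,s}\le CB\|P(D)u\|_{p,1},\qquad \|u\|_{p',\infty}\le CB\|P(D)u\|_{q',s'},\qquad u\in\mathcal S,\]
with $C$ independent of $\rho$ and $\ell$.
\end{lemma}

\begin{proof}
For fixed $u$ the right sides are continuous in $v$, so we may assume $v\neq0$. Let $\Phi_M(\sigma)=\sum_{|m|\le M}\varphi(2^{-m}\sigma)$ and
\[G_M^\pm(\xi)=\mp i\,\one_{\{\pm\ell(\xi)>0\}}\int_0^\infty\Phi_M(\sigma)e^{\pm i\sigma P(\xi)}\,d\sigma.\]
Where $\pm\ell>0$ we have $|e^{\pm i\sigma P}|=e^{-\sigma|\ell|}$, and integration by parts gives
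\[PG_M^\pm=\int_0^\infty\Phi_M'(\sigma)e^{\pm i\sigma P}\,d\sigma.\]
The function $\Phi_M'$ has bounded $L^1$ norm, is supported in $[2^{-M-1},2^{-M}]\cup[2^M,2^{M+1}]$, and has integral $1$ over the first interval. So $P(G_M^++G_M^-)\to1$ boundedly almost everywhere, and $(G_M^++G_M^-)(D)P(D)u\to u$ uniformly. By Fatou's lemma and duality, it suffices to prove
\begin{equation}\label{GM}
\|G_M^\pm(D)f\|_{q,s}\le CB\|f\|_{p,1},\qquad f\in\mathcal S.
\end{equation}
Since $\overline{G_M^-(-\xi)}$ is the multiplier $G_M^+$ associated with $-\ell(-\xi)$, we need only consider $G_M^+$.

Let $f_+=\one_{\{\ell>0\}}(D)f$. The boundedness of the Hilbert transform and real interpolation give $\|f_+\|_{p,1}\le C\|f\|_{p,1}$, uniformly over all half-spaces. By the formula for the Poisson kernel,
\[e^{-2^m\sigma|\ell(D)|}f_+(x)=\int_\R\frac{\sigma}{\pi(\sigma^2+t^2)}\,e^{i2^mtv_0}f_+(x+2^mtv)\,dt.\]
Multiply the kernel by a cutoff in $\sigma$ that is supported in $(1/4,4)$ and equals $1$ on $[1/2,2]$, and expand in a Fourier series on $[0,2\pi]$. For $1/2\le\sigma\le2$ this gives
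\[\frac{\sigma}{\pi(\sigma^2+t^2)}=\sum_{\nu\in\Z}e^{i\nu\sigma}k_\nu(t),\qquad
|k_\nu(t)|\le\frac{C_L}{(1+|\nu|)^{L+2}(1+t^2)}.\]
Let $S_m^\nu$ be the operator $S_m$ with $\psi(\sigma)=\varphi(\sigma)e^{i\nu\sigma}$, so that $\|\psi\|_{C^L}\le C(1+|\nu|)^L$. Then, with convergence in $L^2$,
\[G_M^+(D)f=-i\sum_\nu\sum_{|m|\le M}S_m^\nu f_{m,\nu},\qquad
f_{m,\nu}(x)=\int k_\nu(t)e^{i2^mtv_0}f_+(x+2^mtv)\,dt.\]
We have $\sup_m|f_{m,\nu}|\le C(1+|\nu|)^{-L-2}\mathcal M_vf_+$, where $\mathcal M_v$ is the one-dimensional Hardy-Littlewood maximal operator in the direction of $v$. This operator is bounded on $L^{p,1}$ uniformly in $v$. Applying \eqref{M} for each $\nu$ and summing, we obtain \eqref{GM}.
\end{proof}

When proving \eqref{M} we normalize $\|\psi\|_{C^L}\le1$. Below, $N$ is a large number depending only on $n$, and $L$ is chosen large in terms of $N$ and $n$.

For the rest of this section $Q$ is elliptic. After changing the sign of $P$ and rescaling, we may assume that $Q(\xi)=|\xi|^2$ and $\rho\in\{-1,0,1\}$. By the formula for the Schr\"odinger kernel, $S_m$ is convolution with
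\[K_m(x)=c_n2^{m(1-\frac n2)}\int\psi(\sigma)\sigma^{-\frac n2}e^{-i(X\sigma+Y/\sigma)}\,d\sigma,\qquad X=2^m\rho,\quad Y=2^{-m-2}|x|^2.\]
If $X\le Y/8$, the first derivative of the phase has modulus at least $Y/8$ and the higher ones are $O(Y)$, so the integral is $O((1+Y)^{-N})$. If $X>1$ and $Y\le8X$, it is $O(X^{-1/2})$. This follows from van der Corput's lemma when $Y\ge X/8$, and from one integration by parts otherwise. Hence, in every dimension $n\ge2$,
\begin{align}
|K_m(x)|&\le C2^{m(1-\frac n2)}(1+2^{-m}|x|^2)^{-N}&&\text{if }2^m\rho\le1,\label{K1}\\
|K_m(x)|&\le C2^{-m\frac{n-1}2}(1+2^{-m}|x|)^{-N}&&\text{if }\rho=1,\ m\ge1.\label{K2}
\end{align}
These bounds will be enough for Theorem \ref{T1} when $n=3$. For the other results we need the following refinement of Bourgain's summation argument.

\begin{lemma}\label{Lsum}
Let $1<p_i,q_i<\infty$ for $i=0,1$, with $q_0\ne q_1$, and let $\kappa_0<0<\kappa_1$. Define $\theta,p,q$ by
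\[(1-\theta)\kappa_0+\theta\kappa_1=0,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}.\]
Let $T_m$ be bounded linear operators on $L^2(\R^n)$, indexed by a finite set of integers. Suppose that
\[\sum_m\big(2^{-m\kappa_i}\|T_mf_m\|_{q_i}\big)^{p_i}\le B|E|,\qquad i=0,1,\]
whenever $|E|<\infty$ and $|f_m|\le\one_E$ for all $m$. Then for all $f_m\in L^2$,
\[\Big\|\sum_mT_mf_m\Big\|_{q,p}\le C\Big\|\sup_m|f_m|\Big\|_{p,1},\]
where $C$ depends only on $B$ and the $p_i,q_i,\kappa_i$.
\end{lemma}

\begin{proof}
We use the following instance of the $J$-method of interpolation \cite{BL}. Let $q$ lie strictly between $q_0,q_1\in[1,\infty]$, and let $\Lambda>1$. Let $\mu_m>0$ satisfy $\mu_{m+1}\ge\Lambda\mu_m$ for all $m$, or $\mu_m\ge\Lambda\mu_{m+1}$ for all $m$. Then for $1\le s\le\infty$,
\begin{equation}\label{J}
\|u_m\|_{q_i}\le a_m\mu_m^{\frac1{q_i}-\frac1q}\ \ (i=0,1)\quad\Longrightarrow\quad\Big\|\sum_mu_m\Big\|_{q,s}\le C\|(a_m)\|_{\ell^s}.
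\end{equation}
Indeed, $u^{**}(t)=t^{-1}\int_0^tu^*$ is subadditive in $u$ and is at most $t^{-1/q_i}\|u\|_{q_i}$. With $\delta=\min_i|1/q_i-1/q|$ we get
\[t^{1/q}\Big(\sum_mu_m\Big)^{**}(t)\le\sum_ma_m\min(t/\mu_m,\mu_m/t)^\delta,\]
and Schur's test bounds the $L^s(dt/t)$ norm of the right side by $C\|(a_m)\|_{\ell^s}$.

Suppose first that $|f_m|\le\one_E$. Let $u_m=T_mf_m$, with $u_m=0$ outside the index set; we may assume that not all $u_m$ vanish. With $\epsilon=(\kappa_1-\kappa_0)/2$, set
\[b_m=\sum_{i=0,1}\big(2^{-m\kappa_i}\|u_m\|_{q_i}\big)^{p_i},\qquad c_m=\sum_l2^{-\epsilon|m-l|}b_l.\]
The sequence $c_m$ is a frequency envelope in the sense of Tao \cite{Tao}: it satisfies $b_m\le c_m$, $\sum c_m\le C|E|$ and $2^{-\epsilon}\le c_{m+1}/c_m\le2^\epsilon$. Define $\mu_m$ by
\[\mu_m^{\frac1{q_1}-\frac1{q_0}}=2^{m(\kappa_1-\kappa_0)}c_m^{\frac1{p_1}-\frac1{p_0}}.\]
The right side grows by a factor of at least $2^\epsilon$ when $m$ increases by one, so $\mu_m$ is admissible in \eqref{J}. By the definitions of $\theta,p,q$,
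\[\|u_m\|_{q_i}\le2^{m\kappa_i}c_m^{1/p_i}=c_m^{1/p}\mu_m^{\frac1{q_i}-\frac1q},\qquad i=0,1.\]
Now \eqref{J} with $s=p$ gives $\|\sum u_m\|_{q,p}\le C|E|^{1/p}$.

In general, let $F=\sup_m|f_m|$ and $E_j=\{2^{j-1}<F\le2^j\}$, and apply this bound to the functions $2^{-j}f_m\one_{E_j}$. We have $f_m=\sum_jf_m\one_{E_j}$ in $L^2$ and $\sum_j2^j|E_j|^{1/p}\le C\|F\|_{p,1}$. Since $L^{q,p}$ is a Banach space, the lemma follows.
\end{proof}

The hypothesis of Lemma \ref{Lsum} will come from two facts on the real line. The first is a version of Jawerth's embedding of $L^p$ into a Besov space \cite{Ja}. Put $w_R(t)=R^{-1}(1+|t|/R)^{-2}$.

\begin{lemma}\label{Lline}
Let $1<p<q<\infty$ and let $h\ge0$ be measurable on $\R$.

{\rm(a)} We have
\[\sum_{j\in\Z}\Big(2^{j(\frac1p-\frac1q)}\|w_{2^j}*h\|_q\Big)^p\le C\|h\|_p^p.\]

{\rm(b)} Let $I_l=[lR,(l+1)R)$, $l\in\Z$. If $k(t,t')\ge0$ satisfies
\[\|k(\cdot,t')\|_{L^q(I_l)}\le(1+|l-t'/R|)^{-2}h(t')\]
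for all $l$ and almost all $t'$, then $\|\int k(\cdot,t')\,dt'\|_q\le4R^{1-\frac1q}\|w_R*h\|_q$.
\end{lemma}

\begin{proof}
(a) Give the point $j\in\Z$ mass $2^j$, and let $Hh(j)=2^{-j/q}\|w_{2^j}*h\|_q$. By Young's inequality, $Hh(j)\le C2^{-j/a}\|h\|_a$ for $a=1$ and $a=q$. So the sublinear operator $H$ is of weak types $(1,1)$ and $(q,q)$. By the Marcinkiewicz theorem it is of strong type $(p,p)$, which is the assertion.

(b) By Minkowski's inequality, the $L^q(I_l)$ norm of $\int k(\cdot,t')\,dt'$ is at most $R(w_R*h)(lR)$. This is at most $4R(w_R*h)(t)$ for each $t\in I_l$. Take $q$th powers, average over $I_l$, and sum in $l$.
\end{proof}

Given an integer $d\ge1$, we shall work with the exponents
\begin{equation}\label{exp}
1<p<2,\qquad q=\frac{d+2}d\,p',\qquad \kappa=\frac{d+2}2-\frac{d+1}p,
\end{equation}
and prove that
\begin{equation}\label{key}
\sum_m\big(2^{-m\kappa}\|S_mf_m\|_q\big)^p\le C|E|\qquad\text{if }|f_m|\le\one_E\text{ for all }m.
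\end{equation}
Both $1/q$ and $\kappa$ are affine functions of $1/p$, and $\kappa$ changes sign when $(1/p,1/q)$ equals
\begin{equation}\label{vertex}
\Big(\frac{d+2}{2(d+1)},\frac{d^2}{2(d+1)(d+2)}\Big).
\end{equation}
So if \eqref{key} holds for two fixed values of $p$, one on each side of $\frac{2(d+1)}{d+2}$, then Lemma \ref{Lsum} gives an estimate at the point \eqref{vertex}. For $d=n-2$ this point is $\gamma$. For $d=n-1$ it is
\[A=\Big(\frac{n+1}{2n},\frac{(n-1)^2}{2n(n+1)}\Big).\]

\begin{proposition}\label{PA}
Let $n\ge2$, $Q(\xi)=|\xi|^2$, $\rho=1$ and $(1/p,1/q)=A$. For all finite families $f_m\in L^2$,
\[\Big\|\sum_{m\ge1}S_mf_m\Big\|_{q,p}\le C\Big\|\sup_m|f_m|\Big\|_{p,1}.\]
\end{proposition}

\begin{proof}
Let $d=n-1$, and let $p,q,\kappa$ now be as in \eqref{exp}. We prove \eqref{key} for the sum over $m\ge1$. Write $1=\chi_0+\chi_1+\dots+\chi_n$, where $\chi_0$ vanishes near $S^{n-1}$ and $\chi_j\in C_c^\infty(\{\xi_j\neq0\})$ for $j\ge1$. By the decay of $\Psi$ and its derivatives, the kernel of $\chi_0(D)S_m$ is $O(2^{-mN}(1+|x|)^{-N})$, and Young's inequality disposes of this part. By symmetry it remains to treat $\chi_n(D)S_m$.

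Write $x=(y,t)\in\R^d\times\R$, and let $W_m(t)$ be convolution on $\R^d$ with $(\chi_n(D)K_m)(\cdot,t)$. Then
\[\chi_n(D)S_mf(\cdot,t)=\int W_m(t-t')f(\cdot,t')\,dt'.\]
The bound \eqref{K2} is preserved by convolution with a fixed Schwartz function, so
\begin{equation}\label{W1}
\|W_m(t)g\|_\infty\le C2^{-md/2}(1+2^{-m}|t|)^{-N}\|g\|_1.
\end{equation}
In polar coordinates, with $\omega=(\omega',\omega_n)$, the function $W_m(t)g(y)$ equals
\[(2\pi)^{-n}\int_0^\infty2^m\Psi(2^m(\varrho^2-1))\int_{S^{n-1}}e^{i\varrho x\cdot\omega}\chi_n(\varrho\omega)\hat g(\varrho\omega')\,d\omega\,\varrho^{n-1}d\varrho.\]
On the support of the integrand, $\varrho$ and $|\omega_n|$ are comparable to $1$. Thus the $L^2(S^{n-1})$ norm of $\chi_n(\varrho\omega)\hat g(\varrho\omega')$ is at most $C\|g\|_2$. By the Stein-Tomas theorem \cite[Chapter IX]{St}, Fourier extension maps $L^2(S^{n-1})$ into $L^{2(d+2)/d}(\R^n)$. Since $2^m\Psi(2^m(\varrho^2-1))$ has bounded $L^1$ norm over these $\varrho$, we obtain
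\begin{equation}\label{W2}
\|W_m(t)g\|_{L^{2(d+2)/d}_{y,t}}\le C\|g\|_2.
\end{equation}

Take $R=2^m$ and interpolate between \eqref{W1} and \eqref{W2}. Provided $N(2/p-1)\ge2$, this gives
\[\|W_m(t-t')g\|_{L^q_{y,t}(\R^d\times I_l)}\le C2^{-md(\frac1p-\frac12)}(1+|l-t'/R|)^{-2}\|g\|_p.\]
Apply Lemma \ref{Lline}(b) to $k(t,t')=\|W_m(t-t')f_m(\cdot,t')\|_{L^q_y}$. With $h(t)=\|\one_E(\cdot,t)\|_{L^p_y}$, we find
\[\|\chi_n(D)S_mf_m\|_q\le C2^{m\kappa}\,2^{m(\frac1p-\frac1q)}\|w_{2^m}*h\|_q.\]
As $\|h\|_p^p=|E|$, Lemma \ref{Lline}(a) yields \eqref{key}. Lemma \ref{Lsum} finishes the proof.
\end{proof}

We now prove \eqref{M} at $\alpha$. Let $F=\sup_m|f_m|$ and write $\sum S_mf_m=U_1+U_2$, where $U_1$ contains the terms with $2^m\rho\le1$. Summing \eqref{K1} and \eqref{K2} in $m$ gives
\begin{equation}\label{ptw}
|U_1|\le C|x|^{2-n}*F,\qquad |U_2|\le C|x|^{-\frac{n-1}2}*F.
\end{equation}

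\textbf{Case $n=3$:} Both kernels in \eqref{ptw} equal $|x|^{-1}$, which lies in $L^{3,\infty}$. H\"older's inequality for Lorentz spaces gives $\|U_1+U_2\|_\infty\le C\|F\|_{3/2,1}$.

\textbf{Case $n>3$:} Let $(1/p,1/q)=\alpha$. Convolution with $|x|^{2-n}$ maps $L^{p,1}$ to $L^{q,1}$ \cite{ON}, which takes care of $U_1$. Since $|x|^{-(n-1)/2}\in L^{p',\infty}$, we have $\|U_2\|_\infty\le C\|F\|_{p,1}$. The points $\alpha$ and $A$ have the same first coordinate, so Proposition \ref{PA} gives
\[\|U_2\|_{q_A,\infty}\le C\|F\|_{p,1},\qquad q_A=\frac{2n(n+1)}{(n-1)^2}.\]
Because $q_A<q<\infty$, the space $L^{q_A,\infty}\cap L^\infty$ embeds in $L^{q,1}$. This proves \eqref{M} with $s=1$.

In both cases Lemma \ref{Lred} gives the inequalities displayed in Theorem \ref{T1}. The other admissible pairs $(r,s)$ follow from the inclusions between Lorentz spaces.

\textbf{Necessity:} Let $Q$ have any signature, and suppose that \eqref{U} holds for $P=Q-\rho\pm i\epsilon$, uniformly in $\epsilon>0$. The inverses of these operators preserve $\mathcal S$. They are uniformly bounded from $L^{p,r}$ to $L^{q,s}$ and, by duality, from $L^{q',s'}$ to $L^{p',r'}$. Take their difference, let $\epsilon\to0$, and apply Fatou's lemma. As in \cite{KRS,JKL}, we find that $T=\delta(Q(D)-\rho)$ satisfies
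\begin{equation}\label{delta}
\|Tf\|_{q,s}\le C\|f\|_{p,r},\qquad\|Tf\|_{p',r'}\le C\|f\|_{q',s'}
\end{equation}
whenever $\hat f\in C_c^\infty(\R^n\setminus\{0\})$. If $Q(\xi)=|\xi|^2$ and $\rho=1$, this holds for all $f\in\mathcal S$. In that case choose $f$ with $\hat f=1$ on $S^{n-1}$. Then $Tf=c|x|^{-\frac{n-2}2}J_{\frac{n-2}2}(|x|)$, which belongs to $L^{\frac{2n}{n-1},a}$ only for $a=\infty$. So $s=\infty$ is necessary at $\alpha'$, and $r'=\infty$ is necessary at $\alpha$. \qed

\section{Optimal Lorentz Spaces for the Stein-Tomas Operator}

For $n\ge2$, let
\[\mathcal Rf(x)=\int_{S^{n-1}}e^{ix\cdot\omega}\hat f(\omega)\,d\omega.\]
This operator maps $L^p$ to $L^q$ exactly when $\frac1p-\frac1q\ge\frac2{n+1}$, $\frac1p>\frac{n+1}{2n}$ and $\frac1q<\frac{n-1}{2n}$; see \cite{KL} for the history. The critical vertices of this pentagon are $A$ and
\[A'=\Big(\frac{n^2+4n-1}{2n(n+1)},\frac{n-1}{2n}\Big).\]
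At these points Guti\'errez proved restricted weak type bounds for $\mathcal R$ \cite{Gu1} and for the resolvent \cite{Gu2}, and Bak-Seeger \cite{BS} extended the former to general measures. Restricted weak type holds on both excluded sides \cite{RXZ}. The weak type bounds stated in \cite{KL} cover the horizontal side with $A'$ removed. The next theorem shows that weak type holds at $A'$ too, and identifies the largest Lorentz space that can replace $L^p$ there.

\begin{theorem}\label{T3}
Let $n\ge2$ and $(1/p,1/q)\in\{A,A'\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|\mathcal Rf\|_{q,s}\le C\|f\|_{p,r}$ for all $f\in\mathcal S$.
\item[(ii)] $\|u\|_{q,s}\le C\|(\Delta+1+v\cdot\nabla+iv_0)u\|_{p,r}$ for all $u\in\mathcal S$, with $C$ independent of $v\in\R^n$ and $v_0\in\R$.
\item[(iii)] At $A$, $r=1$ and $s\ge\frac{2n}{n+1}$. At $A'$, $s=\infty$ and $r\le\frac{2n}{n-1}$.
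\end{enumerate}
\end{theorem}

For necessity, here and in Theorem \ref{T2}, we add up functions of different heights whose images all have large level sets at a common height.

\begin{lemma}\label{Lnec}
Let $1<p,q<\infty$. Let $T$ be a linear operator on the functions $f$ with $\hat f\in C_c^\infty(\R^n\setminus\{0\})$ that commutes with translations and satisfies $\|Tf\|_{q,s}\le C\|f\|_{p,r}$. Suppose there are $\Lambda>1$, $c>0$ and functions $g_k$, $k\ge1$, in this class such that
\[\|g_k\|_\infty\le C\Lambda^{-k/p},\qquad\|g_k\|_1\le C\Lambda^{k/p'}.\]
Suppose also that each $Tg_k$ tends to zero at infinity and that, for some $\epsilon_k>0$,
\[|\{|Tg_k|>\epsilon\}|\ge c\,\epsilon^{-q},\qquad0<\epsilon<\epsilon_k.\]
Then $s=\infty$ and $r\le q$.
\end{lemma}

\begin{proof}
The lower bound shows that $Tg_1\notin L^{q,s}$ if $s<\infty$. Next let $f=\sum_{k=1}^Kg_k(\cdot-x_k)$. By \eqref{J}, with the exponents $1<p<\infty$ and $\mu_k=\Lambda^k$, we have $\|f\|_{p,r}\le CK^{1/r}$ for any choice of the $x_k$. Fix $\epsilon<\min_{k\le K}\epsilon_k$, and choose the $x_k$ so that the bounded sets $x_k+\{|Tg_k|>\epsilon/(2K)\}$ are disjoint. Then $|Tf|>\epsilon/2$ on each of the disjoint sets $x_k+\{|Tg_k|>\epsilon\}$. Hence $K^{1/q}\le C\|Tf\|_{q,\infty}\le CK^{1/r}$ for all $K$, and $r\le q$.
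\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q(\xi)=|\xi|^2$ and $\rho=1$. By Lemma \ref{Lred}, (iii) implies (ii) once we prove \eqref{M} at $A$ with $s=p$. Proposition \ref{PA} covers the terms $m\ge1$. The sum of the others is dominated by $(\sum_{m\le0}|K_m|)*\sup_m|f_m|$. For $m\le0$, \eqref{K1} gives $\|K_m\|_{\frac{n+1}{n-1}}\le C2^{m/(n+1)}$, so $\sum_{m\le0}|K_m|$ has bounded $L^{\frac{n+1}{n-1}}$ norm. By Young's inequality and real interpolation along the line $\frac1p-\frac1q=\frac2{n+1}$, convolution with this function maps $L^{p,1}$ into $L^{q,1}\subset L^{q,p}$.

That (ii) implies (i) was shown in \eqref{delta}.

To see that (i) implies (iii), it suffices by duality to work at $A'$. There, with $d=n-1$, we have $q=2(d+1)/d$ and $d/q=(d+2)/p'$. Let $\phi\in C_c^\infty(\R^d)$ be supported in the unit ball and equal to $1$ for $|\eta|\le1/2$. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For $k\ge1$ define
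\[\hat g_k(\eta,\tau)=2^{kd/q}\phi(2^k\eta)\,\zeta(4^k(\tau-1)).\]
By scaling, the $L^\infty$ and $L^1$ bounds of Lemma \ref{Lnec} hold with $\Lambda=2^{d+2}$. By stationary phase, $\mathcal Rg_k$ tends to zero at infinity, and
\[|\mathcal Rg_k(x)|=(2\pi)^{d/2}2^{kd/q}|x|^{-d/2}+O_k(|x|^{-d/2-1})\]
in the cone $\{x=(y,t):t>0,\ |y|\le2^{-k-1}|x|\}$. This cone has solid angle comparable to $2^{-kd}$. So for $\epsilon$ small in terms of $k$,
\[|\{|\mathcal Rg_k|>\epsilon\}|\ge c\,2^{-kd}\big(2^{kd/q}/\epsilon\big)^{2(d+1)/d}=c\,\epsilon^{-q},\]
with $c$ independent of $k$. Lemma \ref{Lnec} now gives (iii).
\end{proof}

\section{Proof of Theorem 2}

Let $d=n-2\ge1$. After a linear change of variables we may write $x=(z,y,t)$ and $\xi=(\lambda,\eta,\tau)$ in $\R\times\R^d\times\R$, with
\[Q(\xi)=\lambda\tau+Q_0(\eta),\qquad Q_0(\eta)=\pm\eta_1^2\pm\dots\pm\eta_d^2.\]
For this $d$ the point \eqref{vertex} is $\gamma$. The next proposition and Lemma \ref{Lsum} give \eqref{M} at $\gamma$ with $s=p$, uniformly in $\rho$. The sufficiency part of Theorem \ref{T2} then follows from Lemma \ref{Lred}.

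\begin{proposition}\label{PN}
Let $p,q,\kappa$ be as in \eqref{exp} with $d=n-2$. Then \eqref{key} holds for the sum over all $m\in\Z$, with $C$ independent of $\rho\in\R$.
\end{proposition}

Steps 1--3 below prove the proposition, and Step 4 proves necessity.

\medskip
\noindent\textbf{1. A Strichartz estimate on dyadic time intervals.}
The unitary group $e^{i\sigma Q_0(D)}$ on $\R^d$ has $L^1\to L^\infty$ norm $C|\sigma|^{-d/2}$. It therefore maps $L^2(\R^d)$ to $L^{2(d+2)/d}(\R^d\times\R)$ \cite{Str,KT}. Interpolating these two bounds, we get
\begin{equation}\label{Str}
\big\|\psi(2^{-m}\sigma)e^{i\sigma Q_0(D)}g\big\|_{L^q_{y,\sigma}}\le C2^{-md(\frac1p-\frac12)}\|g\|_{L^p(\R^d)},\qquad m\in\Z.
\end{equation}

\medskip
\noindent\textbf{2. One dyadic block of null frequencies.}
Let $\Pi_k$ be the operator with multiplier $\varphi(2^{-k}|\lambda|)$, and let a tilde denote the Fourier transform in $z$. For $g\in L^2(\R\times\R^d)$ with $\tilde g$ supported in $2^{k-1}\le|\lambda|\le2^{k+1}$, define $V_m(t)g$ by
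\[\widetilde{V_m(t)g}(\lambda,\cdot)=|\lambda|^{-1}\psi(-2^{-m}t/\lambda)\,e^{-it(Q_0(D)-\rho)/\lambda}\tilde g(\lambda,\cdot).\]
The operator $e^{i\sigma\lambda D_t}$ replaces $t$ by $t+\sigma\lambda$. The substitution $t'=t+\sigma\lambda$ in the definition of $S_m$ therefore gives
\begin{equation}\label{rep}
S_m\Pi_kf(\cdot,t)=\int V_m(t-t')\Pi_kf(\cdot,t')\,dt'.
\end{equation}
Note that $V_m(t)g=0$ unless $|t|\le4R$, where $R=2^{m+k}$.

For fixed $\lambda$, \eqref{Str} and the substitution $t=-\sigma\lambda$ give
\[\big\|\widetilde{V_m(t)g}(\lambda,y)\big\|_{L^q_{y,t}}\le C2^{-k(1-\frac1q)}2^{-md(\frac1p-\frac12)}\|\tilde g(\lambda,\cdot)\|_{L^p_y}.\]
Here $\rho$ enters only through a factor of modulus one. We now use Bernstein's inequality and Plancherel's theorem in $z$. Since $p<2<q$, we may also use Minkowski's inequality twice. We obtain
\begin{align*}
\|V_m(t)g\|_{L^q_{z,y,t}}
&\le C2^{k(\frac12-\frac1q)}\big\|\widetilde{V_m(t)g}\big\|_{L^q_{y,t}L^2_\lambda}
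\le C2^{k(\frac12-\frac1q)}\big\|\widetilde{V_m(t)g}\big\|_{L^2_\lambda L^q_{y,t}}\\
&\le C2^{-\frac k2}2^{-md(\frac1p-\frac12)}\|\tilde g\|_{L^2_\lambda L^p_y}
\le C2^{-\frac k2}2^{-md(\frac1p-\frac12)}\|g\|_{L^p_yL^2_z}.
\end{align*}

If $|f_m|\le\one_E$, then $|\Pi_kf_m|\le Cw_{2^{-k}}*_z\one_E$, the convolution being taken in $z$. Put
\[h_k(t)=\big\|(w_{2^{-k}}*_z\one_E)(\cdot,\cdot,t)\big\|_{L^p_yL^2_z},\]
which does not depend on $m$. Lemma \ref{Lline}(b) applies to the $L^q_{z,y}$ norm of the integrand in \eqref{rep}, because that integrand vanishes for $|t-t'|>4R$. It gives
\begin{equation}\label{block}
\begin{split}
\|S_m\Pi_kf_m\|_q&\le C2^{-\frac k2}2^{-md(\frac1p-\frac12)}R^{1-\frac1q}\|w_R*h_k\|_q\\
&=C2^{m\kappa}\,2^{-k(\frac1p-\frac12)}R^{\frac1p-\frac1q}\|w_R*h_k\|_q.
\end{split}
\end{equation}

\medskip
\noindent\textbf{3. Summation in the two parameters.}
Since $p<2<q<\infty$, the Littlewood-Paley inequality in $z$ and Minkowski's inequality give
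\[\|S_mf_m\|_q^p\le C\Big(\sum_k\|S_m\Pi_kf_m\|_q^2\Big)^{p/2}\le C\sum_k\|S_m\Pi_kf_m\|_q^p.\]
Insert \eqref{block} and sum first in $m$, using Lemma \ref{Lline}(a) with $j=m+k$. This yields
\begin{align*}
\sum_m\big(2^{-m\kappa}\|S_mf_m\|_q\big)^p&\le C\sum_k2^{-kp(\frac1p-\frac12)}\|h_k\|_p^p\\
&=C\iint\sum_k\Big(2^{-k(\frac1p-\frac12)}\|w_{2^{-k}}*\one_E(\cdot,y,t)\|_{L^2_z}\Big)^pdy\,dt.
\end{align*}
Apply Lemma \ref{Lline}(a) once more, now in $z$, with the exponents $p<2$ and with $j=-k$. The last integrand is then at most $C\int\one_E(z,y,t)\,dz$, so the whole expression is at most $C|E|$. Proposition \ref{PN} is proved.

\medskip
\noindent\textbf{4. Necessity.}
Let $T=\delta(Q(D))$. By the two inequalities in \eqref{delta}, it suffices to show that an $L^{p,r}\to L^{q,s}$ bound for $T$ at $\gamma'$ forces $s=\infty$ and $r\le q$. At this point $q=2(d+1)/d$.

Parametrize the part $\lambda>0$ of the cone $Q=0$ by $\lambda(1,\omega,-Q_0(\omega))$, $\omega\in\R^d$. The measure $\delta(Q)$ becomes $\lambda^{d-1}d\lambda\,d\omega$. With $\phi$ as in Section 3, we can thus choose $\hat g\in C_c^\infty(\{\lambda>0\})$ so that
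\[Tg(z,y,t)=\iint e^{i\lambda(z+y\cdot\omega-tQ_0(\omega))}\lambda^{d/2}\varphi(\lambda)\phi(\omega)\,d\omega\,d\lambda.\]
This function is $O(|t|^{-d/2})$, and it decays rapidly in the region $|(z,y)|\ge C(1+|t|)$. So it tends to zero at infinity.

For $t\ge1$ and $|y|\le t$, the critical point in $\omega$ lies in $|\omega|\le1/2$, where $\phi=1$. Stationary phase gives
\[|Tg(z,y,t)|=\Big(\frac\pi t\Big)^{d/2}\Big|\int e^{i\lambda(z+Q_0(y)/(4t))}\varphi(\lambda)\,d\lambda\Big|+O(t^{-d/2-1}).\]
Hence $|Tg|\ge ct^{-d/2}$ when $t$ is large, $|y|\le t$ and $|z+Q_0(y)/(4t)|\le1/2$. It follows that, for small $\epsilon$,
\[|\{|Tg|>\epsilon\}|\ge c\,\epsilon^{-2(d+1)/d}=c\,\epsilon^{-q}.\]
Let $g_k(x)=2^{-kn/p}g(2^{-k}x)$. Since $\delta(Q)$ is homogeneous of degree $-2$ and $\frac1p-\frac1q=\frac2n$, we have $Tg_k(x)=2^{-kn/q}(Tg)(2^{-k}x)$. So the same lower bound holds for $Tg_k$, with the same $c$, when $\epsilon$ is small in terms of $k$. Lemma \ref{Lnec} with $\Lambda=2^n$ gives $s=\infty$ and $r\le q$, and Theorem \ref{T2} follows. \qed

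\end{document}
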